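\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{tm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}} \newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}} \newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}} \newcommand{\MM}{\mathcal{M}}
\newcommand{\z}{\zeta} \newcommand{\w}{\omega}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}} \newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aut}{\mathrm{Aut}} \newcommand{\Out}{\mathrm{Out}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Q}{\mathrm{Q}} \newcommand{\D}{\mathrm{D}}
\newcommand{\Sy}{\mathrm{S}} \newcommand{\A}{\mathrm{A}}
\newcommand{\M}{\mathrm{M}} \newcommand{\LL}{\mathrm{L}}
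\newcommand{\N}{\mathrm{N}} \newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}} \newcommand{\QD}{\mathrm{QD}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\tG}{\widetilde{G}} \newcommand{\tP}{\widetilde{P}}

\begin{document}
\title[Symplectic actions on cubic fourfolds]{Symplectic actions on cubic fourfolds\\ and Sylow 3-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koike's theorem, in its corrected form, on the number of
irreducible components of the moduli space of cubic fourfolds with a symplectic action
of one of Laza and Zheng's 34 groups. For 30 of the groups, we show that the relevant
actions are determined by their restriction to a Sylow 3-subgroup, which has order at
most 9, and by at most one sign. The other four groups act only on sums of two plane
cubics. Given the results of Laza and Zheng, no character tables, Schur covers or machine
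calculations are needed. The fields of definition in the maximal cases also follow.
\end{abstract}
\maketitle

\section{Introduction}
Laza and Zheng \cite{LZ22} found all groups $\Aut^s(X)$ of symplectic automorphisms of
smooth complex cubic fourfolds $X$. We start from the following two of their results.

\medskip\noindent
{\bf (LZ1)} \cite[Theorem 1.2]{LZ22} \ The groups which occur as $\Aut^s(X)$ are the
following 34, arranged here by the order of a Sylow 3-subgroup $P$.
\[
\begin{array}{l|l}
|P|=1 & 1,\ 2,\ 2^2,\ 4,\ \D_8,\ \D_{10},\ \Q_8,\ \Hol(5),\ \QD_{16}\\[2pt]
|P|=3 & 3,\ \Sy_3,\ \D_{12},\ \A_4,\ \Sy_4,\ \A_5,\ \Sy_5,\ \F_{21},\ \LL_2(7),\ \T_{48},\ \LL_2(11)\\[2pt]
|P|=9 & \A_{3,3},\ 3^2.4,\ \Sy_{3,3},\ \N_{72},\ \M_9,\ \A_6,\ \M_{10},\ \A_{4,3},\ \A_{3,5},\ \A_7\\[2pt]
|P|>9 & 3^{1+4}_+:2,\quad 3^{1+4}_+:2.2,\quad 3^{1+4}_+:2.2^2,\quad 3^4:\A_6
\end{array}
\]
{\bf (LZ2)} \cite[Theorem 1.8 (2)]{LZ22} \ There exist two non-isomorphic $X$ with
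$\Aut^s(X)\cong\A_7$. (See \cite{YYZ23} for an equation of the second one.)

\medskip
Let $\MM$ be the moduli space of smooth cubic fourfolds, and let $\MM(G)\subset\MM$ be
the locus where $\Aut^s(X)$ has a subgroup isomorphic to $G$. Koike \cite{Ko24} counted
the components of $\MM(G)$ for the groups above. With the help of GAP, he went through
the character tables of Schur covers, computed invariant cubics for the candidate
representations, and tested them for smoothness. The count can also be approached
through embeddings of lattices, again with machine calculations; see
\cite{MM23}, \cite{FWZ26} and \cite{FZ26}.

In this paper we prove the theorem by hand.

\begin{tm}\label{main}
Let $G$ be one of the $34$ groups. Then $\MM(G)$ has exactly two irreducible components for
\[
G=3,\ \Sy_3,\ \D_{12},\ \A_4,\ \Sy_4,\ \A_5,\ \Sy_5,\ \A_{3,3},\ 3^2.4,\ \A_{4,3},\
\A_6,\ \A_7,\ \Sy_{3,3},\ \M_{10},
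\]
and it is irreducible for the remaining $20$ groups.
\end{tm}

The list printed in \cite[Theorem 1.1]{Ko24} omits $\Sy_3$, $\Sy_4$ and $\Sy_{3,3}$
(although two families for $\Sy_4$ appear in that paper), so that statement needs
correction for these three groups. Theorem \ref{main} gives 48 families in total. This
agrees with Koike's count after his corrigendum \cite{Ko26}, which we quote from
\cite[Proposition 4.2]{FZ26}. The general member of each component has $\Aut^s(X)\cong G$
(Remark \ref{general}), so the answer is the same if this is required in the definition.

Call $G$ \emph{small} if it is one of the 30 groups with $|P|\le 9$. The proof has three steps.

\medskip\noindent
(1) \ If a small group acts without an element conjugate to $\diag(1,1,1,\w,\w,\w)$, then
the action is determined by a \emph{label}, which consists of elementary data on $P$ and
at most one sign (Proposition \ref{rigid}).\\
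(2) \ An element $\diag(1,1,1,\w,\w,\w)$ acts only on sums of two plane cubics. These
account for the four large groups, and give no further component for a small group
(Proposition \ref{sums}).\\
(3) \ Up to $\Aut(G)$ there are at most two labels. For twelve of the fourteen groups in
Theorem \ref{main}, the two $\A_7$-invariant cubics realize both.

\medskip
Galois conjugation is easily read off from a label. In the last section this gives
Koike's second theorem without computing any new equation. The \emph{maximal} groups are
$3^4:\A_6$, $3^{1+4}_+:2.2^2$, $\LL_2(11)$, $\A_{3,5}$, $\A_7$ and $\M_{10}$.

\begin{tm}\label{field}
The two cubic fourfolds with $\Aut^s(X)\cong\M_{10}$ have equations over $\QQ(\sqrt6)$
and are Galois conjugate. Those with any other maximal group have equations over $\QQ$.
\end{tm}

Several ingredients come from earlier work. The plan of classifying six-dimensional
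representations by their traces, up to $\Aut(G)$, is Koike's, and he already used
restriction from $3.\A_7$ for $\A_6$ and $\A_{4,3}$. The normal forms in Lemma \ref{eigen}
are due to Fu \cite{Fu16} and Laza--Zheng; we reprove them by a standard smoothness
argument (cf.\ \cite{GL11}). Restriction to Sylow subgroups is used for the lifting
problem in \cite{XZ26}. For the families in section \ref{SS-moduli} see \cite{YZ20}; the
dependence of their dimension on element orders alone is the analogue of Mukai's formula
for K3 surfaces \cite{Mu88}. Sums of plane cubics appear in both \cite{LZ22} and
\cite{Ko24}. Our contribution is the reduction of the whole count to labels.

\medskip\noindent
{\bf Notations.}
Groups are named as in \cite{Ko24}. Thus $m$ is cyclic of order $m$, and
$\D_m$, $\Q_m$, $\QD_m$ are dihedral, quaternion and quasi-dihedral of order $m$. Moreover
\begin{gather*}
\Sy_{m,n}=\Sy_m\times\Sy_n,\quad \A_{m,n}=\Sy_{m,n}\cap\A_{m+n},\quad
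\LL_2(p)=\PSL_2(\FF_p),\\
\Hol(5)=\FF_5:\FF_5^\times,\quad \F_{21}=7:3,\quad \T_{48}=\GL_2(\FF_3).
\end{gather*}
The groups $3^2.4$, $\N_{72}$, $\M_9$, $\M_{10}$ are described in section \ref{S-9}.
We put $\z_n=e^{2\pi i/n}$, $\w=\z_3$ and $\mu_n=\langle\z_n\rangle$.

\section{Symplectic actions and their labels}
\subsection{Symplectic automorphisms}
Let $V=\CC^6$, and let $U$ be the affine variety of cubic forms $F$ on $V$ for which
$X_F=\{F=0\}$ is smooth. The group $\Aut(X_F)$ is finite and consists of projective
transformations \cite{MM64}. Hence it equals $\Aut(F)/\mu_3$, where $\Aut(F)$ is the
stabilizer of $F$ in $\GL(V)$. An element of $\Aut(F)$ multiplies the generator
$\mathrm{Res}(\Omega/F^2)$ of $\mathrm{H}^{3,1}(X_F)$ by its determinant. Therefore
$\Aut^s(X_F)$ is the stabilizer $\Gamma_F$ of $F$ in
\[
\Gamma=\SL(V)/\mu_3 .
\]
A \emph{lift} of an element of $\Gamma$ is one of its three preimages in $\SL(V)$. We
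denote the trace by $\chi$.

\begin{lem}\label{eigen}
An element of $\Gamma_F$ of order $n\in\{2,\dots,8,11,15\}$ has a lift $g$ with the following
eigenvalues, up to complex conjugation if $n=8$ or $11$.
\[
\begin{array}{l|l|c}
n & \text{eigenvalues} & \chi(g)\\ \hline
2 & 1,1,1,1,-1,-1 & 2\\
3,\ \text{type A} & 1,1,1,1,\w,\w^2 & 3\\
3,\ \text{type B} & 1,1,\w,\w,\w^2,\w^2 & 0\\
3,\ \text{type C} & 1,1,1,\w,\w,\w & -3\w^2\\
4 & 1,1,-1,-1,i,-i & 0\\
5 & 1,1,\z_5,\z_5^2,\z_5^3,\z_5^4 & 1\\
6,\ g^2\ \text{of type A} & 1,1,-1,-1,\w,\w^2 & -1\\
6,\ g^2\ \text{of type B} & 1,1,\w,-\w,\w^2,-\w^2 & 2\\
6,\ g^2\ \text{of type C} & 1,1,-1,\w,\w,-\w & -\w^2\\
7 & \z_7,\z_7^2,\dots,\z_7^6 & -1\\
8 & 1,-1,i,-i,\z_8,\z_8^3 & \sqrt{-2}\\
11 & 1,\z_{11},\z_{11}^3,\z_{11}^4,\z_{11}^5,\z_{11}^9 & (1+\sqrt{-11})/2\\
15 & \w,\w^2,\z_5,\z_5^2,\z_5^3,\z_5^4 & -2
\end{array}
\]
\end{lem}
\begin{proof}
Let $V_\lambda$ be the $\lambda$-eigenspace of a lift $g$, and $m(\lambda)$ its dimension.
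For $v\in V_\lambda$, the linear form $dF_v$ vanishes on every eigenspace other than
$V_{\lambda^{-2}}$. By smoothness, we obtain $m(\lambda^{-2})$ quadratic forms on
$V_\lambda$ with no common non-trivial zero. Hence
\begin{equation}\label{ineq}
m(\lambda)\le m(\lambda^{-2}).
\end{equation}
If $3\nmid n$, we take $g$ of order $n$.

For $n=2$, the number $m(-1)$ is even and at most $m(1)$, so it is 2.
For $n=4$, it follows that exactly two eigenvalues lie in $\{i,-i\}$, and $1\le m(-1)\le2$
by (\ref{ineq}). If these two were equal, then $m(-1)=2$ and $\det g=-1$. So they are
$i,-i$, and $\det g=1$ gives $m(-1)=2$.
For $n=8$, there are thus eigenvalues $\alpha,\beta$ with $\alpha^2=i$, $\beta^2=-i$. By
(\ref{ineq}) the others are $-i,i,-1,1$, and then $\alpha\beta=-1$.
For $n=5,7,11$, the map $\lambda\mapsto\lambda^{-2}$ permutes the primitive $n$-th roots
of unity in cycles of length $4,6,5$, and $m$ is constant on each cycle.

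Let $n=3$. If $g^3=\w^{\pm1}$, then $\lambda\mapsto\lambda^{-2}$ permutes the three cube
roots of $\w^{\pm1}$ cyclically. Each then has multiplicity 2, and $\det g\neq1$. So
$g^3=1$, and $\det g=1$ means $m(1)\equiv m(\w)\equiv m(\w^2) \pmod 3$. This leaves the
three types.

For $n=6,15$, write $g=us$ with $u,s$ commuting, of orders $3$ and $n/3$. Note that
$\gamma^{-2}=\gamma$ for $\gamma\in\mu_3$. If $n=6$, then $m(-\gamma)\le m(\gamma)$, so
$s=-1$ on at most half of each eigenspace of $u$. This determines $g$ for each type of $u$.
If $n=15$, then (\ref{ineq}) shows that $u$ is scalar on the sum of the four non-trivial
eigenlines of $s$. Hence $u$ is of type A and $g$ is as stated.
\end{proof}

\begin{Def}
An \emph{action} of a finite group $G$ is an injective homomorphism $\rho:G\to\Gamma$
whose image fixes some $F\in U$. It is \emph{tame} if $\rho(G)$ has no element of order 3
and type C. Two actions $\rho,\rho'$ are in the same \emph{class} if $\rho'$ is
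$\Gamma$-conjugate to $\rho\circ\alpha$ for some $\alpha\in\Aut(G)$. Let $c(G)$ be the
number of classes of tame actions.
\end{Def}

For a given action, let $\tG\subset\SL(V)$ be the preimage of $\rho(G)$. It is a central
extension of $G$ by $\mu_3$.

\subsection{Elementary abelian 3-groups}
For an action of $P\cong\FF_3^k$, commutators of lifts define an alternating pairing
$e:P\times P\to\mu_3$. We call the subgroups of order 3 \emph{lines}. The two generators
of a line have the same type.

\begin{lem}\label{plane}
{\rm (1)} Consider a tame action of $P=3^2$. If $e\ne1$, then all four lines are of type B.
If $e=1$, then exactly two lines are of type A.\\
{\rm (2)} The group $3^3$ has no tame action.
\end{lem}
\begin{proof}
(1) If $e\neq1$, a non-central $u\in\tP$ is conjugate to $\w u$, so $\chi(u)=0$.

If $e=1$, then $V$ is a sum of linear characters of $\tP$, with multiplicities $m_j$ say.
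If $a$ lines are of type A, then
\[
\sum m_j^2=\langle\chi,\chi\rangle=(36+2a\cdot9)/9=4+2a .
\]
As $\sum m_j=6$, we get $a\ge1$. The four-dimensional eigenspace of an element of type A
involves at most three characters of $\tP$. So some $m_j\ge2$, and $a\ge2$.
Thus $P$ has generators with diagonal lifts $u,v$, each having the entries $\w,\w^2$ in
two positions and 1 elsewhere. The two pairs of positions are different, since
$v\ne u^{\pm1}$. If they had one position in common, one of $uv^{\pm1}$ would be of
type C. So they are disjoint, and $uv^{\pm1}$ are of type B.

(2) Let $S$ be the set of lines of type A, regarded as points of $\PP^2(\FF_3)$. By (1),
every projective line meets $S$ in 0 or 2 points. Also $S\neq\emptyset$, because an
alternating pairing on $\FF_3^3$ is trivial on some plane. The four projective lines
through a point of $S$ give $|S|=5$, whereas those through a point outside $S$ show that
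$|S|$ is even.
\end{proof}

\subsection{Labels}
Let $G$ be small, and fix a Sylow 3-subgroup $P$. We need three elementary properties of
these groups.
\begin{itemize}
\item[(a)] $P$ is $1$, $3$ or $3^2$, and all element orders lie in $\{1,\dots,8,11,15\}$.
\item[(b)] Elements of order 8 or 11 occur only in $\QD_{16}$, $\T_{48}$, $\M_{10}$ and
$\LL_2(11)$. In each of these groups we fix one such element $g_0$. All others are
conjugate to powers of $g_0$.
\item[(c)] Unless $G=3$, $\A_4$ or $\F_{21}$, each element of order 3 or 6 is conjugate to
its inverse.
\end{itemize}
For (b), use Sylow's theorem: the first three groups have Sylow 2-subgroup $\QD_{16}$,
which has only one cyclic subgroup of order 8. Property (c) is clear for the symmetric and
dihedral groups, $\Sy_{3,3}$ and $\N_{72}=\Sy_3\wr2$, and follows from the cycle
decomposition for $\A_n$ and $\A_{m,n}$. The groups $3^2.4$, $\M_9$, $\M_{10}$ contain
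$\A_{3,3}$ and have no element of order 6. The groups $\LL_2(7)$, $\T_{48}$, $\LL_2(11)$
have at most one conjugacy class of each of the orders 3 and 6.

\begin{Def}
The \emph{label} of a tame action of $G$ consists of the set of lines of type A in $P$,
the pairing $e$ on $P$ and, for the four groups in (b), the \emph{sign} of
$\mathrm{Im}\,\chi(\tilde g_0)$. Here $\tilde g_0$ is the lift of $g_0$ of the same order.
\end{Def}

\begin{prop}\label{rigid}
Two tame actions of a small group with the same label are conjugate in $\Gamma$.
\end{prop}
\begin{proof}
By Lemma \ref{eigen}, $\tP$ has exponent 3, so this extension of $P$ by $\mu_3$ is
determined by $e$. The restriction map $\mathrm{H}^2(G,\mu_3)\to\mathrm{H}^2(P,\mu_3)$ is
injective, since $3\nmid[G:P]$. We may therefore identify the two extensions $\tG$. We
then have two characters $\chi,\chi'$ of one group, and must show that they are equal.
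It is enough to compare them on one lift of each $g\in G$.

If the order of $g$ is prime to 3, they agree on the lift of the same order, by
Lemma \ref{eigen} and (b).

Let $g$ have order 3 or 6. Since $g^2$ is conjugate into $P$, it has the same type for
both actions. Hence $\chi^3=\chi'^3$ on the lifts of $g$, by Lemma \ref{eigen}. Suppose
that $g$ is conjugate to $g^{-1}$. Then a lift $\tilde g$ is conjugate to
$z\tilde g^{-1}$ for some $z\in\mu_3$, so $z\tilde g$ is conjugate to its own inverse.
The numbers $\chi(z\tilde g)$ and $\chi'(z\tilde g)$ are thus real and have the same cube,
and so they are equal.

The three exceptions in (c) have $G/[G,G]\cong P\cong 3$ and no element of order 6.
Changing the identification of the extensions by a homomorphism $G\to\mu_3$ multiplies
$\chi'$ by that homomorphism. So we can arrange that $\chi=\chi'$ on a lift of a
generator of $P$, and hence on the lifts of all elements of order 3.

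Finally, write a lift of an element of order 15 as $us$, with $u,s$ commuting of orders
3 and 5. Lemma \ref{eigen} gives $\chi(us)=-\frac23\chi(u)=-\frac23\chi'(u)=\chi'(us)$.
\end{proof}

\subsection{Moduli spaces}\label{SS-moduli}
We have $\MM=U/\GL(V)$. For an action $\rho$, let $U^\rho$ be the set of forms in $U$
fixed by $\rho(G)$, and $Z(\rho)$ its image in $\MM$. This depends only on the class
of $\rho$.

\begin{lem}\label{moduli}
The sets $Z(\rho)$ and $\MM(G)$ are closed, and $Z(\rho)$ is irreducible. For a small
group $G$, all $Z(\rho)$ with $\rho$ tame have the same dimension.
\end{lem}
\begin{proof}
The group $\Gamma$ acts on the affine variety $U$ with finite stabilizers, so all orbits
are closed. By Luna's slice theorem \cite{Lu73}, each $F$ has a Zariski neighborhood in
which all stabilizers are conjugate to subgroups of $\Gamma_F$. Hence the complements of
$Z(\rho)$ and $\MM(G)$ are open. As $U^\rho$ is open in a vector space, $Z(\rho)$ is
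irreducible.

For $F\in U^\rho$, the elements $h\in\GL(V)$ with $h\tG h^{-1}\subset\Aut(F)$ form
finitely many cosets of the centralizer of $\tG$. So the fibers of $U^\rho\to\MM$ have
dimension $\langle\chi,\chi\rangle$, and
\begin{equation}\label{dim}
\dim Z(\rho)=\dim U^\rho-\langle\chi,\chi\rangle .
\end{equation}
This is the average over $\tG$ of the real part of
\[
\delta(g)=\tfrac16\bigl(\chi(g)^3+3\chi(g)\chi(g^2)+2\chi(g^3)\bigr)-|\chi(g)|^2 ,
\]
which is a function on $G$. By Lemma \ref{eigen}, we have $\delta=2$ in order 3 and
$\delta=-2$ in order 6, for both types A and B. In the other orders, the eigenvalues are
unique up to $\mu_3$ and complex conjugation. So $\mathrm{Re}\,\delta$ does not depend
on $\rho$.
\end{proof}

\subsection{Sums of two plane cubics}
A cubic form fixed by $\diag(1,1,1,\w,\w,\w)$ has the shape
\begin{equation}\label{sum}
F=f_1(x_1,x_2,x_3)+f_2(x_4,x_5,x_6).
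\end{equation}
It is smooth if and only if the two plane cubics are smooth, and then $X_F$ is determined
by their $j$-invariants $j_1,j_2$. We take $f_1,f_2$ in Hesse form, so that they are
symmetric polynomials, and we take $f_1=f_2$ if $j_1=j_2$.

We use Harrison's theorem \cite{Ha75}: if a form of degree at least 3 has linearly
independent partial derivatives, then there is only one decomposition $V=\bigoplus V_k$,
up to order, for which it is a sum of indecomposable forms on the $V_k$. A smooth ternary
cubic is decomposable exactly when $j=0$. So if $j_1=j_2=0$, we may take $F$ to be the
Fermat cubic, with $\Aut(F)=\mu_3\wr\Sy_6$ and $\Gamma_F=3^4:\A_6$.

Otherwise (\ref{sum}) is the only splitting of $F$ into two ternary forms. Then $\Gamma_F$
has only one subgroup of order 3 and type C, and $\Aut(F)$ is $\Aut(f_1)\times\Aut(f_2)$,
extended by the exchange $\tau$ of the summands if $j_1=j_2$. Recall that the projective
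automorphism group of a plane cubic $E=\{f=0\}$ is $E[3]:\Aut(E,0)$, and that $\Aut(f)$
acts on the holomorphic 1-form by the determinant. So $\det:\Aut(f)\to\CC^\times$ has
kernel of order 27, and its image is $\mu_4$ for $j=1728$, $\mu_6$ for $j=0$ and $\mu_2$
otherwise. Hence $\Gamma_F$ has a normal subgroup of order $27^2/3=243$. The quotient $Q$
consists of the pairs of determinants $(a,a^{-1})$ and, if $j_1=j_2$, the elements
$(a,-a^{-1})\tau$, whose square is $(-1,-1)$. Thus $Q$ has exactly one involution, and
\begin{equation}\label{orders}
|Q|=\begin{cases}2 & (j_1\ne j_2),\\ 4 & (j_1=j_2\ne0,1728),\\ 8 & (j_1=j_2=1728).\end{cases}
\end{equation}
By (LZ1), $\Gamma_F$ is $3^{1+4}_+:2$, \ $3^{1+4}_+:2.2$, \ $3^{1+4}_+:2.2^2$ in these
three cases.

\begin{prop}\label{sums}
{\rm (1)} For the four groups with $|P|>9$, the space $\MM(G)$ is irreducible.\\
{\rm (2)} For a small group, $\MM(G)$ is the union of the $Z(\rho)$ with $\rho$ tame.
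\end{prop}
\begin{proof}
(1) These groups contain $3^3$, so by Lemma \ref{plane} (2) all members of $\MM(G)$ have the
form (\ref{sum}). Since $\MM(G)$ is closed, (\ref{orders}) shows that $\MM(3^{1+4}_+:2)$ is
the whole family and $\MM(3^{1+4}_+:2.2)$ is the curve $j_1=j_2$. The other two spaces
are the points $j_1=j_2=1728$ and $j_1=j_2=0$. Here we use that $3^{1+4}_+:2.2^2$ does
not embed in $3^4:\A_6$, whose Sylow 2-subgroup $\D_8$ has several involutions.

(2) Let $G\subset\Gamma_F$ contain an element of type C, so that $F$ is as in (\ref{sum}).
We must find a tame copy of $G$ in $\Gamma_F$. Note that the group $\A_6$ of even
permutation matrices is tame. The small groups with a non-trivial normal 3-subgroup are
\begin{equation}\label{O3}
3,\ \Sy_3,\ \A_{3,3},\ 3^2.4,\ \M_9;\qquad \D_{12},\ \Sy_{3,3},\ \N_{72},\ \A_{4,3},\ \A_{3,5},
\end{equation}
and the last five contain $2^2$.

Suppose that $F$ is not the Fermat cubic. Then $P\neq 1$ is normal in $G$ and $G/P$ embeds
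in $Q$, so $G$ is among the first five. It is not $\M_9$, whose four lines are conjugate
and would all be of type C. The even permutations fixing $F$ include $\A_{3,3}$, which
contains $3$ and $\Sy_3$. If $G=3^2.4$, then $f_1=f_2$ by (\ref{orders}), and they include
$(\Sy_3\wr2)\cap\A_6\cong3^2.4$.

Let $F$ be the Fermat cubic. If $G\cap3^4=1$, then $G$ embeds in $\A_6$. Otherwise $G$ is in
(\ref{O3}). It is not $\M_9$ or $\A_{3,5}$, because their subgroups $\Q_8$ and $\Hol(5)$
do not embed in $\A_6$. So $G$ embeds in $\N_{72}$ or $\A_{4,3}$. Put
$u=\diag(1,1,1,1,\w,\w^2)$ and $v=\diag(1,1,\w,\w^2,1,1)$. Then
\[
\langle u,v\rangle:\langle(12)(56),(35)(46)\rangle\cong\N_{72},\qquad
\langle u\rangle:\A_{4,2}\cong\A_{4,3}
\]
fix $F$, and their Sylow subgroups $\langle u,v\rangle$ and $\langle u,(123)\rangle$ have
no element of type C.
\end{proof}

\subsection{$\A_7$-invariant cubic fourfolds}\label{SS-A7}
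We treat $\A_7$ first, since it supplies most of the actions we need. Let
$\A_{4,3}\subset\A_7$ be the stabilizer of $\{1,2,3\}$. Both groups have the Sylow
subgroup $P=\langle(123),(456)\rangle$. Observe that there are two non-trivial pairings
$e$ on $P$, and that a linear map of determinant $-1$ exchanges them.

\begin{lem}\label{A43}
For a tame action of $\A_{4,3}$ with $e=1$, the element $(123)$ is of type A.
\end{lem}
\begin{proof}
The four-group $K\subset\A_4$ on $\{4,5,6,7\}$ lifts uniquely to $\SL(V)$, with character
$(6,2,2,2)$. So each of its three non-trivial characters occurs once in $V$. A lift of
$(123)$ centralizes $K$ and hence preserves these three eigenlines. It also commutes with
a lift of $(456)$, which permutes them cyclically. So it has the same eigenvalue on all
three, and it is not of type B.
\end{proof}

\begin{prop}\label{A7}
We have $c(\A_7)=2$. If $G\subset\A_7$ contains a $3$-cycle, then $c(G)\ge2$.
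\end{prop}
\begin{proof}
For $\A_7$ there is only one possible label with $e=1$, since all 3-cycles are then of
type A by Lemma \ref{A43}. The two labels with $e\ne1$ are exchanged by conjugation with
$(12)$. So $c(\A_7)\le2$ by Proposition \ref{rigid}.

The permutation action on the hyperplane $\sum x_k=0$ in $\CC^7$ is tame. As $\A_7$ is
3-transitive, its only invariant cubic is the smooth cubic $\sum x_k^3=0$. By
Lemma \ref{moduli}, $Z(\rho)$ is therefore a point for every tame $\rho$. Now (LZ2) and
Proposition \ref{sums} (2) show that both classes exist. In one of them the 3-cycles are of
type A, and in the other no element is. Hence their restrictions to $G$ lie in different
classes.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{sums} (1), we may assume that $G$ is small. We have $c(G)\ge1$ by (LZ1)
and Proposition \ref{sums} (2). In sections \ref{S-3} and \ref{S-9} we count labels for the
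groups other than $\A_7$, and find that $c(G)=2$ for the groups displayed in
Theorem \ref{main} and $c(G)=1$ for the others.

If $c(G)=1$, then $\MM(G)=Z(\rho)$ is irreducible. If $c(G)=2$, then
$\MM(G)=Z(\rho_1)\cup Z(\rho_2)$ is a union of two closed irreducible sets of the same
dimension, and we need only see that they are different. By (LZ1), there is $F$ with
$\Gamma_F\cong G$. If $X_F$ belonged to both sets, then $\rho_1(G)$ and $\rho_2(G)$ would both
be conjugate to $\Gamma_F$, so $\rho_1$ and $\rho_2$ would be in the same class. \qed

\begin{rem}\label{general}
The locus where $\Aut^s(X)\cong G$ is open in $\MM(G)$, and by \cite[Theorem 1.2]{LZ22} it
has dimension $20-r(G)$, with $r(G)$ as in Appendix A. So every component $Z$ of $\MM(G)$
has this dimension. Let $G'$ be the symplectic automorphism group of a general member of
$Z$. Then $Z\subset\MM(G')\subset\MM(G)$, so $r(G')=r(G)$. If $G'\not\cong G$, then
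$\MM(G')\neq\MM(G)$, so $\MM(G')$ has one component and $\MM(G)$ has two. But in no row
of the table does an order on the right divide an order on the left. Hence $G'\cong G$.
\end{rem}

\section{Groups with $|P|\le3$}\label{S-3}
In this section $e$ is trivial. The sign can be changed by an automorphism of $G$ which
takes $g_0$ to a conjugate of $g_0^{-1}$. For
$\QD_{16}=\langle a,b\mid a^8=b^2=1,\ bab=a^3\rangle$ take $(a,b)\mapsto(a^{-1},b)$, for
$\T_{48}$ take the inverse transpose, and for $\LL_2(11)$ conjugate by $\diag(1,-1)$.
By Proposition \ref{rigid}, it follows that $c(G)=1$ if $P=1$, and that a class is
determined by the type of $P$ if $|P|=3$.

\subsection{The groups $3$, $\Sy_3$, $\D_{12}$, $\A_4$, $\Sy_4$, $\A_5$ and $\Sy_5$}
These are subgroups of $\Sy_5\cong\A_{5,2}\subset\A_7$ which contain a 3-cycle. So
$c(G)=2$ by Proposition \ref{A7}.

\subsection{The groups $\F_{21}$, $\LL_2(7)$, $\T_{48}$ and $\LL_2(11)$}
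Each of these is generated by two elements of order at most 3. This is clear for
$\F_{21}$, and $\LL_2(p)$ is a quotient of $\PSL_2(\ZZ)$. In $\T_{48}$, which is a non-split
extension of $\Sy_4$ by $2$, the generators $(12)$ and $(234)$ of $\Sy_4$ have preimages of
orders 2 and 3.

If $P$ were of type A, lifts of both generators would have four-dimensional eigenspaces.
Then $\tG$ would act by scalars on a subspace of dimension at least 2. But $G$ has an
element of order 7, 8 or 11, and its eigenvalues are distinct. So $P$ is of type B, and
$c(G)=1$.

\section{Groups with $|P|=9$}\label{S-9}
By Lemma \ref{plane}, a label is now \emph{either a non-trivial pairing or a pair of lines},
together with a sign if $G=\M_{10}$. It is invariant under the normalizer of $P$ in $G$.
In each case, the upper bound for $c(G)$ comes from Proposition \ref{rigid}.

For the first seven groups, identify $P$ with $\FF_9=\FF_3(\iota)$, where $\iota^2=-1$. The
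four lines are the \emph{axes} $\FF_3$, $\FF_3\iota$ and the \emph{diagonals}
$\FF_3(1\pm\iota)$. We use multiplication by $\iota$, multiplication by the generator
$\theta=1+\iota$ of $\FF_9^\times$, and $\phi(x)=x^3$.
\[
\begin{array}{c|r|l}
 & \det & \text{action on the lines}\\ \hline
\iota & 1 & \text{exchanges the two axes, and the two diagonals}\\
\phi & -1 & \text{fixes each axis, and exchanges the two diagonals}\\
\theta & -1 & \text{takes axes to diagonals, and diagonals to axes}
\end{array}
\]
So a pair of lines invariant under $\iota$, or under $\phi$, is the pair of axes or the
pair of diagonals. We have
\begin{gather*}
\A_{3,3}=P:\langle-1\rangle,\qquad 3^2.4=P:\langle\iota\rangle,\qquad
\Sy_{3,3}=P:\langle-1,\phi\rangle,\\
\N_{72}=P:\langle\iota,\phi\rangle,\qquad \M_9=P:\langle\iota,\theta\phi\rangle .
\end{gather*}
As permutation groups of $\PP^1(\FF_9)$, the group $\A_6=\PSL_2(\FF_9)$ contains $3^2.4$, and
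$\M_{10}=\langle\A_6,\theta\phi\rangle$ contains $\M_9$. The map $\theta$ normalizes
$3^2.4$, $\N_{72}$, $\M_9$, $\A_6$ and $\M_{10}$.

\subsection{The groups $\A_{3,3}$, $3^2.4$ and $\A_6$}
The group $\GL(P)$ acts on $\A_{3,3}$ by automorphisms, and is transitive on the two
pairings and on the six pairs of lines. For $3^2.4$ and $\A_6$, the automorphism $\theta$
exchanges the two pairings, and also the two $\iota$-invariant pairs. So $c(G)\le2$, and
equality holds by Proposition \ref{A7}.

\subsection{The groups $\N_{72}$ and $\Sy_{3,3}$}
Both contain $\phi$, so the label is the pair of axes or the pair of diagonals. For
$\N_{72}$ these are exchanged by $\theta$. Hence $c(\N_{72})=1$ and both labels occur. By
restriction, both occur for $\Sy_{3,3}$. The axes are normal in $\Sy_{3,3}$ and the
diagonals are not, so $c(\Sy_{3,3})=2$.

\subsection{The Mathieu groups $\M_9$ and $\M_{10}$}\label{SS-M10}
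No pair of lines is invariant under both $\iota$ and $\theta\phi$, so $e\ne1$. As $\theta$
exchanges the two pairings, $c(\M_9)=1$.

For $\M_{10}$ there are four possible labels, and at least one occurs. An automorphism of
the field $\CC$ takes tame actions to tame actions. It changes $e$ according to its effect
on $\w$, and the sign according to its effect on $\sqrt{-2}$. These effects can be
prescribed independently, so all four labels occur. Now
$\Aut(\M_{10})=\Aut(\A_6)=\mathrm{P\Gamma L}_2(\FF_9)$, so $\Out(\M_{10})$ has order 2. It is
generated by $\theta$, which changes $e$. Therefore $c(\M_{10})=4/2=2$.

\subsection{The groups $\A_{4,3}$ and $\A_{3,5}$}
In the notation of section \ref{SS-A7}, we have $\A_{4,3}=K:(P:\langle(12)(45)\rangle)$, and
the line $L=\langle(123)\rangle$ centralizes $K$. By Lemma \ref{A43}, the label is a pairing or
a pair of lines containing $L$. Every automorphism of $P$ which preserves $L$ and is
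trivial on $P/L$ extends to $\A_{4,3}$, by the identity on $K$ and on $(12)(45)$. These
automorphisms are transitive on the two pairings, and on the three lines other than $L$.
So $c(\A_{4,3})\le2$, and equality holds by Proposition \ref{A7}.

The group $\A_{3,5}$ contains this $\A_{4,3}$ and the element $(12)(78)$. The latter acts on
$P$ with determinant $-1$ and fixes only the lines $L$ and $\langle(456)\rangle$. So the
label is a pair of lines containing $L$, and it must consist of these two. Hence
$c(\A_{3,5})=1$. This finishes the count used in the proof of Theorem \ref{main}.

\section{Maximal groups}
We prove Theorem \ref{field}. By Theorem \ref{main} and Remark \ref{general}, there are eight
cubic fourfolds with a maximal group. Those for $3^4:\A_6$, $\LL_2(11)$, $\A_{3,5}$, and for
$\A_7$ with $e=1$, are given by equations over $\QQ$ in \cite[Theorem 1.8]{LZ22}. For
$3^{1+4}_+:2.2^2$ we may use $y^2z-x^3-xz^2$ for both summands of (\ref{sum}), as in
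\cite{Ko24}.

There remain $G=\A_7$ and $\M_{10}$ with $e\ne1$. All elements of order 3 are then of
type B. As $\A_6$ has 45 involutions and 144 elements of order 5, the restriction of $\chi$
to $\widetilde{\A}_6$ has norm $(36+45\cdot4+144)/360=1$. Since $\A_6$ is perfect, Schur's lemma
shows that $G$ has trivial centralizer in $\PGL(V)$. By (\ref{dim}), the invariant cubic $X$ is
unique. We may assume that $\rho$, and hence $X$, is defined over $\overline{\QQ}$.

Let $\alpha\in\Aut(G)$ be the involution given by conjugation with $(12)$ for $\A_7$, and with
$\phi$ for $\M_{10}$. It changes $e$. For $\M_{10}$ it also changes the sign, because it
inverts the element $x\mapsto\theta x^{-3}$ of order 8. Thus $\rho\circ\alpha$ has the
same label as the complex conjugate of $\rho$. The Galois action on labels factors
through $k'=\QQ(\sqrt{-3})$ for $\A_7$, and $k'=\QQ(\sqrt{-3},\sqrt{-2})$ for $\M_{10}$. The
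real subfield $k$ of $k'$ is $\QQ$ and $\QQ(\sqrt6)$ respectively. By section \ref{SS-M10},
an automorphism of $\overline{\QQ}$ which moves $\sqrt6$ exchanges the two classes for
$\M_{10}$, and hence the two fourfolds.

For $\sigma\in\mathrm{Gal}(\overline{\QQ}/k)$, put $\alpha_\sigma=1$ if $\sigma$ is trivial on
$k'$, and $\alpha_\sigma=\alpha$ otherwise. By Proposition \ref{rigid}, some
$h_\sigma\in\PGL_6(\overline{\QQ})$ conjugates $\rho^\sigma$ to $\rho\circ\alpha_\sigma$,
and so takes $X^\sigma$ to $X$. It is unique, so $(h_\sigma)$ is a cocycle. Hence
$X\subset\PP^5$ descends to a hypersurface in a Severi--Brauer variety $B$ over $k$.

The Brauer class of $B$ is killed by the degree of any divisor on $B$, and it equals the
class of any twisted linear subvariety \cite[Chapter 5]{GS06}. The divisor $X$ gives
$3[B]=0$. Moreover $\alpha$ fixes an involution of $G$, namely $(12)(34)$ or $x\mapsto-x$.
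Its fixed locus in $\PP^5$ is the disjoint union of a $\PP^3$ and a $\PP^1$. This $\PP^1$
descends to $k$, which gives $2[B]=0$. So $B\cong\PP^5_k$, and $X$ has an equation over $k$. \qed

\appendix
\section{Table}
The table collects the result. The number $r(G)$ is the rank of the covariant lattice
\cite[Theorem 1.2]{LZ22}, and $\dim\MM(G)=20-r(G)$. Some group orders are added in brackets.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\hline
r(G) & \text{one component} & \text{two components}\\ \hline
0 & 1 & \\
8 & 2 & \\
12 & 2^2 & 3\\
14 & 4 & \Sy_3\\
15 & \D_8 & \\
16 & \D_{10} & \A_{3,3}\ [18],\ \D_{12},\ \A_4\\
17 & \Q_8 & \Sy_4\\
18 & 3^{1+4}_+:2\ [486],\ \F_{21},\ \Hol(5)\ [20],\ \QD_{16}
   & \A_{4,3}\ [72],\ \A_5,\ 3^2.4,\ \Sy_{3,3}\\
19 & 3^{1+4}_+:2.2\ [972],\ \LL_2(7)\ [168], & \A_6,\ \Sy_5\\
   & \M_9\ [72],\ \N_{72},\ \T_{48} & \\
20 & 3^4:\A_6\ [29160],\ 3^{1+4}_+:2.2^2\ [1944], & \A_7,\ \M_{10}\ [720]\\
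   & \LL_2(11)\ [660],\ \A_{3,5}\ [360] & \\ \hline
\end{array}
\]

\begin{thebibliography}{FWZ26}
\bibitem[Fu16]{Fu16} L. Fu, \emph{Classification of polarized symplectic automorphisms of
Fano varieties of cubic fourfolds}, Glasgow Math. J. 58 (2016), 17--37.
\bibitem[FWZ26]{FWZ26} J. Fu, S. Wang and Z. Zheng, \emph{Non-symplectic indices of
automorphism groups of smooth cubic fourfolds}, arXiv:2606.11754.
\bibitem[FZ26]{FZ26} J. Fu and Z. Zheng, \emph{Automorphism groups of smooth cubic fourfolds
through lattice theory}, arXiv:2609.06683.
\bibitem[GL11]{GL11} V. Gonz\'alez-Aguilera and A. Liendo, \emph{Automorphisms of prime
order of smooth cubic $n$-folds}, Arch. Math. 97 (2011), 25--37.
\bibitem[GS06]{GS06} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge University Press, 2006.
\bibitem[Ha75]{Ha75} D. K. Harrison, \emph{A Grothendieck ring of higher degree forms},
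J. Algebra 35 (1975), 123--138.
\bibitem[Ko24]{Ko24} K. Koike, \emph{Cubic fourfolds with symplectic automorphisms},
arXiv:2409.08448.
\bibitem[Ko26]{Ko26} K. Koike, Corrigendum to \cite{Ko24}, 2026 (as cited in \cite{FWZ26}
and \cite{FZ26}).
\bibitem[Lu73]{Lu73} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.
\bibitem[LZ22]{LZ22} R. Laza and Z. Zheng, \emph{Automorphisms and periods of cubic
fourfolds}, Math. Z. 300 (2022), 1455--1507.
\bibitem[MM23]{MM23} L. Marquand and S. Muller, \emph{Finite groups of symplectic birational
transformations of IHS manifolds of OG10 type}, arXiv:2310.06580.
\bibitem[MM64]{MM64} H. Matsumura and P. Monsky, \emph{On the automorphisms of
hypersurfaces}, J. Math. Kyoto Univ. 3 (1964), 347--361.
\bibitem[Mu88]{Mu88} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the
Mathieu group}, Invent. Math. 94 (1988), 183--221.
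\bibitem[XZ26]{XZ26} B. Xie and Z. Zheng, \emph{Sylow criteria for liftability of
automorphism groups of smooth hypersurfaces}, arXiv:2607.23465.
\bibitem[YYZ23]{YYZ23} S. Yang, X. Yu and Z. Zhu, \emph{Automorphism groups of cubic
fivefolds and fourfolds}, arXiv:2308.07186.
\bibitem[YZ20]{YZ20} C. Yu and Z. Zheng, \emph{Moduli spaces of symmetric cubic fourfolds and
locally symmetric varieties}, Algebra Number Theory 14 (2020), 2647--2683.
\end{thebibliography}
\end{document}
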